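\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathsf K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rI}{\mathrm I}
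\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Fibres of Genus One Fibrations and Flops\\ on Smooth Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kodaira's classification of singular fibres to minimal equidimensional genus one fibrations on smooth threefolds, with no assumption on sections or on the discriminant. Every fibre is a multiple of a contraction of a Kodaira fibre. The contractions are classified by one inequality: each contracted Dynkin diagram has Coxeter number at most \(1,2,3,4\) or \(6\), according to the Kodaira type. Apart from the classical multiple fibres, the remaining ones are classified by explicit semi-log-canonical surfaces. They include multiples \(N\rI_r^*\) of additive fibres for all \(N\) and \(r\). For fibrations with a rational section, the classification holds in every dimension. The same inequality extends the Katz--Morrison theorem to flops with any number of exceptional curves and to crepant divisor-to-curve contractions.

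The proof uses a discrepancy estimate for the surface over a general line, the deformation theory of the fibre, and two computations of the periods along a classifying arc.
\end{abstract}

\section{Introduction}

Katz and Morrison proved that the general hyperplane section of a smooth threefold flop with one exceptional curve is described by one of six marked Dynkin diagrams \cite{KM}. A flop with several curves also has a marked diagram and a classifying arc. From these data Bi determines the semisimple deformations of its contraction algebra, for an arbitrary marking \cite{Bi}. We ask which markings occur. For extended Dynkin diagrams, the same question asks for the three-dimensional version of Kodaira's table of singular fibres \cite{Kodaira}.

Both answers depend on two integers. Let \(I\) be a disjoint union of ADE diagrams. Write \(h(I)\) for the largest Coxeter number of a connected component, and put \(h(\varnothing)=1\). The Coxeter numbers of \(A_n,D_n,E_6,E_7,E_8\) are \(n+1,2n-2,12,18,30\). To a Dynkin diagram \(\Delta\), or a non-multiple Kodaira type \(\KK\), attach the largest coefficient \(m\) of the fundamental cycle or of the fibre:
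\[
\begin{array}{c|ccccc}
\Delta&A_n&D_n&E_6&E_7&E_8\\
\KK&\rI_n,\mathrm{II},\mathrm{III},\mathrm{IV}&\rI_n^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
m&1&2&3&4&6
\end{array}
\]

\subsection*{Fibres of genus one fibrations}

Let \(Y\) be a smooth relatively minimal elliptic surface over a disc, with non-multiple central fibre of type \(\KK\). Contracting a proper subset \(I\) of the components of that fibre gives a surface \(Y_I\) with Du Val singularities. We call the central fibre of \(Y_I\) a \emph{contracted Kodaira fibre} with \emph{symbol} \((\KK,I)\). Symbols are taken up to symmetries of the dual graph. A symbol is \emph{admissible} if \(h(I)\le m(\KK)\).

A second construction starts from a multiple fibre \(N\rI_n\). We blow up points of the fibre, contract some curves, and glue the remaining part of the boundary cycle to itself by an involution. These choices form a \emph{boundary datum} \(\dd\), and the result is a \emph{surface of type \((\dd,N)\)}. Definition~\ref{def:admissible} gives three combinatorial conditions for \(\dd\) to be admissible. They do not involve \(N\), and they allow at most four blow-ups.

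We say that a curve \(F\) is \emph{\(N\) times} a curve \(F_0\) if a homeomorphism of their supports matches the irreducible components and multiplies each multiplicity of \(F_0\) by \(N\).

\begin{theorem}[Classification of fibres]
\label{thm:fibres}
Let \(\pi:X\to S\) be a projective morphism with connected one-dimensional fibres from a smooth complex threefold onto a normal surface. Suppose that the general fibre has genus one and that \(K_X\) is \(\pi\)-nef. Every scheme-theoretic fibre \(F\) is of one of the following kinds.
\begin{enumerate}
\item The support of \(F\) has type \(\rI_n\), \(n\ge0\), and all components have the same multiplicity.
\item \(F\) is a contracted Kodaira fibre with an admissible symbol.
\item \(F\) is the central fibre of a surface of type \((\dd,N)\), with \(\dd\) admissible and \(N\ge2\).
\end{enumerate}
Conversely, every \(N\rI_n\) occurs, and every curve in \textup{(ii)} or \textup{(iii)} occurs with \(S\) smooth and \(K_X\) trivial. The admissible symbol in \textup{(ii)} is determined by the scheme \(F\). Every fibre is a positive integer times a curve in \textup{(ii)}.
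\end{theorem}

For example, an irreducible non-reduced curve in (ii) has multiplicity \(2,3,4,5\) or \(6\), and \(\KK\) is respectively \(\rI_0^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*,\mathrm{II}^*\). Miranda's chain with multiplicities \(1,2,3,4,2\) has symbol \((\mathrm{II}^*,D_4)\), and attains equality in the bound.

Case (iii) has no counterpart on a smooth surface, where only the fibres \(\rI_n\) have multiples. On a smooth threefold with trivial canonical bundle, \(N\) times \(\rI_r^*\) occurs for all \(N\) and \(r\) (Example~\ref{ex:multiples}). We describe the curves in (iii) by their data and do not tabulate them. We also do not determine the overlap of (ii) and (iii), which can only occur for \(N\le6\).

\begin{corollary}[Elliptic fibrations in any dimension]
\label{cor:higher}
Let \(\pi:X\to S\) be a flat projective genus one fibration between smooth varieties, with \(\dim S\ge2\). If \(K_X\) is \(\pi\)-nef and \(\pi\) has a rational section, then every fibre is a contracted Kodaira fibre with an admissible symbol.
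\end{corollary}

\subsection*{Flops with several exceptional curves}

Let \(\rho:X\to Z\) be a projective crepant resolution of a Gorenstein threefold germ, with one-dimensional central fibre. A general hyperplane section of \(Z\) is a Du Val singularity of some type \(\Delta\). Its preimage is obtained from the minimal resolution by contracting a proper subset \(I\subset\Delta\) \cite[Corollary~1.12 and Theorem~1.14]{Reid}. We call \((\Delta,I)\) the symbol of \(\rho\).

\begin{theorem}[Marked diagrams of crepant resolutions]
\label{thm:flops}
A pair \((\Delta,I)\) with \(I\ne\Delta\) is the symbol of such a resolution if and only if \(h(I)\le m(\Delta)\). Each of these pairs is the symbol of a flopping contraction.
\end{theorem}

For one curve this gives the six diagrams of Katz--Morrison, and shows that their list also applies to divisor-to-curve contractions. For two curves there are exactly \(39\) symbols (Corollary~\ref{cor:two}).

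\subsection*{Relation to earlier work}

Miranda found non-Kodaira fibres in his smooth models and observed that they are contractions of Kodaira fibres \cite{Miranda}. Many more examples arose in F-theory, for instance in \cite{EY}. Cattaneo proved that the fibres of an equidimensional crepant resolution of a Weierstrass threefold are contractions of Kodaira fibres \cite{Cattaneo}. The classification of non-Kodaira fibres is Open Question~7.2 of \cite{AEFS}, where the higher-dimensional form of Cattaneo's theorem is stated as an expectation. Isolated multiple fibres were studied through Ogg--Shafarevich theory by Dolgachev and Gross \cite{DG}. Theorem~\ref{thm:fibres} determines which contractions occur and includes the multiple fibres.

The study of small resolutions through partial resolutions of surfaces goes back to Reid and Pinkham \cite{Reid,Pinkham}. Kawamata gave a second proof of the Katz--Morrison theorem \cite{Kawamata}. Brown and Wemyss classify smooth flops of one curve analytically, and note that the analogue of Katz--Morrison for divisor-to-curve contractions was open \cite[Section~1]{BW}. Orders of roots along an arc are the root valuations of \cite{GKM}, and they are used to compute Gopakumar--Vafa invariants in \cite{Bi,KP}. Our numerical condition on a boundary datum is a form of Friedman's triple point formula \cite{Friedman}. Related formulas for degenerate cusps appear in \cite{Tziolas}.

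\subsection*{Outline of the proof}

The preimage \(T\) of a general line in \(S\) carries a residue form. Smoothness of \(X\) bounds the pole of this form on the minimal model of \(T\). Kodaira's canonical bundle formula then shows that \(T\) is Du Val or is given by a boundary datum. Conversely, the fibre of either kind of surface has unobstructed deformations, and this embeds the surface in a smooth threefold.

In the Du Val case it remains to decide when a given line \(t=0\) is general. Normal forms show that this happens exactly when the periods of the nearby surfaces are \(O(|t|^{1/m})\). Smoothness of \(X\) makes the largest period comparable to \(|t|^{1/h(I)}\) when \(I\ne\varnothing\). Comparing exponents gives the Coxeter bound.

\paragraph{Conventions and organization.}
We work with complex analytic germs along a compact fibre. The disc with coordinate \(u\) is \(\DD\), and \(\TT^1_T=\mathcal Ext^1(\Omega_T,\OO_T)\). We use Kodaira's theory in the form given in \cite[Section~III.11 and Chapter~V]{BHPV}. In particular, if a smooth relatively minimal elliptic surface \(Y\to\DD\) has central fibre \(NG\) with \(G\) primitive, then \(G\) has a component of multiplicity one, \(\omega_Y\cong\OO((N-1)G)\), and \(H^1(Y,\OO_Y)\) is torsion-free. For \(N\ge2\) the curve \(G\) has type \(\rI_n\). Every curve of type \(\rI_n\) occurs as \(G\) for every \(N\).

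Sections~\ref{sec:line} and~\ref{sec:boundary} describe the surface over a general line. Section~\ref{sec:embedding} constructs the threefolds. Section~\ref{sec:periods} proves the Coxeter bound, and Section~\ref{sec:proofs} deduces the theorems.

\section{The surface over a general line}
\label{sec:line}

We first treat a smooth base and a trivial canonical bundle. The general case is reduced to this one in Section~\ref{sec:proofs}.

A \emph{Calabi--Yau germ} is a flat projective morphism \(\pi:X\to(S,0)\) between smooth spaces, with smooth connected general fibre of genus one, together with a nowhere vanishing canonical form \(\Omega\) on \(X\). Put \(F=\pi^{-1}(0)\). Unless stated otherwise, \(S\) is a surface with coordinates \((u,t)\).

\begin{lemma}
\label{lem:subschemes}
\begin{enumerate}
\item The fibre of a Calabi--Yau germ satisfies \(\omega_F\cong\OO_F\) and \(H^0(\OO_F)=\C\).
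\item If a projective Gorenstein curve \(F\) has these two properties, then \(H^1(\OO_{F'})=0\) for every closed subscheme \(F'\ne F\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adjunction gives the first property. The sheaf \(R^1\pi_*\omega_X\) is torsion-free \cite{Kollar86,Takegoshi}, so its trace map to \(\omega_S\) is injective. This map is surjective because the trace of a finite flat multisection factors through it. Thus \(R^1\pi_*\OO_X\) is invertible. Base change gives \(h^1(\OO_F)=1\), and \(\chi(\OO_F)=0\).

(ii) The dual of \(H^1(\OO_{F'})\) is \(\operatorname{Hom}(\OO_{F'},\OO_F)\). It consists of the constants that annihilate the nonzero ideal of \(F'\).
\end{proof}

Let \(L\) be a general line through \(0\), and choose coordinates in which it is the \(u\)-axis. The surface \(T=\pi^{-1}(L)\) is reduced and irreducible, and it is smooth outside \(F\). The residue \(\sigma\) of \(\Omega\) generates \(\omega_T\). Let \(V\) be the minimal resolution of the normalization of \(T\). Let \(V\to Y\) be the morphism to the relatively minimal model over \(L\), and write the central fibre of \(Y\) as \(NG\), with \(G\) primitive.

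\begin{proposition}
\label{prop:line}
\begin{enumerate}
\item If \(N=1\), then \(V=Y\) and \(T=Y_I\) for a proper subset \(I\) of the components of \(G\). This holds for any \(\dim S\ge2\).
\item If \(N\ge2\) and \(\dim S=2\), then \(\dv_Y\sigma=-G\), and each blow-up in \(V\to Y\) is centred on the polar divisor of \(\sigma\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(b=\dim S\), and write \(L=\{t_1=\dots=t_{b-1}=0\}\). The blow-up \(S'\) of \(0\in S\) has coordinates \(u\) and \(\lambda_i=t_i/u\). Choose a smooth modification \(X'\to X\), isomorphic outside \(F\), that maps to \(S'\). Every divisor of \(X'\) over the exceptional divisor of \(S'\) has its centre in \(F\), which has codimension \(b\) in \(X\). Hence \(\Omega\) vanishes along it to order at least \(b-1\).

Since \(L\) is general, the preimage \(T'\subset X'\) of its strict transform is a resolution of \(T\). On \(T'\) we have
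\[
 u^{b-1}\sigma=\Res\frac{\Omega}{\lambda_1\cdots\lambda_{b-1}}.
\]
This form vanishes to order at least \(b-1\) along every component of the central fibre.

The divisor of \(\sigma\) on \(Y\) is supported on the central fibre and has degree zero on its components. It therefore equals \(aG\) for an integer \(a\). A component of \(G\) of multiplicity one gives
\[
 a+(b-1)N\ge b-1.
\]
The line bundle \(\OO(G)\) has order exactly \(N\), so the canonical bundle formula gives \(a\equiv-1\pmod N\).

On the other hand, \(\dv_V\sigma=-D\) with \(D\) effective. Indeed, \(\sigma\) has poles along the conductor on the normalization, and a minimal resolution has nonpositive discrepancies. This excludes \(a>0\). It also excludes a blow-up outside the polar divisor, since \(\sigma\) would vanish on its exceptional curve.

If \(N=1\), these conditions give \(a=0\), \(V=Y\) and \(D=0\). The conductor is then zero, so \(T\) is normal, with crepant resolution \(Y\). If \(N\ge2\) and \(b=2\), then \(1-N\le a\le0\), and the congruence gives \(a=-1\).
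\end{proof}

\section{Boundary data}
\label{sec:boundary}

We now describe the surfaces in Proposition~\ref{prop:line}(ii). The condition that they lie in a smooth threefold turns out to be independent of \(N\).

\subsection{The construction}

Let \(Y\to\DD\) be a smooth relatively minimal elliptic surface with central fibre \(NG\), where \(N\ge1\) and \(G\) has type \(\rI_n\). Choose a two-form \(\sigma\) with divisor \(-G\). We make three choices.

\emph{Blowing up.} Let \(V\to Y\) be a sequence of \(s\ge0\) blow-ups, each centred on the polar divisor of \(\sigma\). The polar divisor \(D\subset V\) is a smooth elliptic curve or a cycle of rational curves, and \(D^2=-s\). We may blow up nodes first. The other blow-ups are recorded by an effective divisor \(\Xi=\sum a_jp_j\) on the smooth locus of \(D\).

Above \(p_j\) lies a chain of \(a_j\) curves. The last is a \((-1)\)-curve meeting \(D\), and the others are \((-2)\)-curves disjoint from \(D\). If the component through \(p_j\) has multiplicity \(k\) in the central fibre, the chain has multiplicities \(k,2k,\dots,a_jk\).

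\emph{Contracting.} Choose a proper subset \(\EE\) of the components of the central fibre of \(V\), containing no \((-1)\)-curve. Contract it to obtain a normal surface \(\overline T\). Let \(\overline D\subset\overline T\) be the image of the components of \(D\) outside \(\EE\).

\emph{Gluing.} If \(\overline D\) is empty, put \(T=\overline T\). Otherwise choose an involution \(\tau\) of the normalization of \(\overline D\) with \(\tau^*\Res\sigma=-\Res\sigma\). Let \(T\) be the quotient of \(\overline T\) whose functions are those with \(\tau\)-invariant restriction to \(\overline D\). Write \(\Gamma\subset T\) for the image of \(\overline D\). It is connected or empty.

The curve \(G\), the sequence of nodes, \(\Xi\), \(\EE\) and \(\tau\) form a \emph{boundary datum} \(\dd\). We call \(T\) a \emph{surface of type \((\dd,N)\)}. The form \(\Res\sigma\) generates \(\omega_D\), so it is determined by \(D\) up to a scalar. Hence one datum gives surfaces for every \(N\ge1\). Their central fibres have homeomorphic supports, and their multiplicities are proportional to \(N\).

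The surface \(T\) satisfies \(S_2\) and has normal crossings at the general points of \(\Gamma\). The residue condition says that \(\sigma\) descends to a generator of \(\omega_T\). Thus \(T\) is Gorenstein and semi-log-canonical. Conversely, an \(S_2\) surface with normal crossings in codimension one is recovered from its normalization, conductor and involution in this way \cite[Section~5.1]{Kollar13}. The surface in Proposition~\ref{prop:line}(ii) is a hypersurface with reduced conductor, so it has normal crossings in codimension one. It therefore has type \((\dd,N)\) for some \(\dd\).

Call \(p\in T\) \emph{special} if it is the image of a node of \(D\) or of a contracted component of \(D\). For \(x\in\overline T\) over \(p\), let \(Z_x\subset V\) be the reduced curve contracted to \(x\). Put \(e_x=-Z_x^2\) if there is such a curve, and \(e_x=1\) otherwise. Set
\[
 e_p=\sum_{x\mapsto p}e_x.
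\]
For a component \(C\) of \(\Gamma\), let \(D_C\) be the sum of the components of \(D\) that map onto \(C\). Let \(\epsilon_C\) be the intersection number of \(D_C\) with the contracted part of \(D\). Let \(v_C\) be the number of special points \(p\in C\) with \(e_p=3\).

\begin{definition}
\label{def:admissible}
A boundary datum is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(e_p\le3\) at every special point.
\item \(H^1(\OO_\Gamma)=0\). Thus \(\Gamma\) is empty or is a tree of smooth rational curves.
\item \(D_C^2=v_C-\epsilon_C-4\) for every component \(C\) of \(\Gamma\).
\end{enumerate}
\end{definition}

\subsection{The meaning of admissibility}

Outside the special points, the singularities of \(T\) are Du Val points, normal crossings and pinch points. A special point is simple elliptic, a cusp or a degenerate cusp \cite[Theorem~4.21]{KSB}. We use two known facts about these singularities \cite{Laufer,SB,Stevens,LR}.

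First, if \(E\) is the reduced exceptional curve of the minimal semi-resolution, the embedding dimension is \(\max(3,-E^2)\) and the multiplicity is \(\max(2,-E^2)\). In our notation \(-E^2=e_p\). Indeed, the normalization of that semi-resolution is obtained from \(V\) by blowing up the nodes that lie on no contracted curve.

Second, a degenerate cusp of embedding dimension three has one of the equations
\begin{equation}
\label{eq:cusps}
 x^2=y^2(z^2+y^{q-2}),\qquad xyz+x^p+y^q=0,\qquad 3\le p,q\le\infty,
\end{equation}
where a term with infinite exponent is omitted. Any chosen branch of the singular curve can be taken as the \(z\)-axis.

\begin{lemma}
\label{lem:admissible}
Let \(T\) have type \((\dd,N)\), and suppose that \(H^1(\OO_\Gamma)=0\). Then \(\dd\) is admissible if and only if \(T\) has only hypersurface singularities and \(\TT^1_T\) is generated by one global section.
\end{lemma}

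\begin{proof}
Condition (a) is equivalent to having only hypersurface singularities. Assume this. The sheaf \(\TT^1_T\) is locally cyclic, and it surjects onto the line bundle \(\TT^1_T\otimes\OO_\Gamma\) with kernel of finite length. Since \(H^1(\OO_\Gamma)=0\), it has a generating section exactly when \(M=\TT^1_T\otimes\OO_C\) has degree zero for every component \(C\). Put \(\mu=\deg M\). We show that
\begin{equation}
\label{eq:degree}
 \mu=D_C^2+\epsilon_C+4-v_C.
\end{equation}

Let \(\mathcal I\) be the ideal of \(C\cong\PP^1\) in \(T\). The sheaf \(\mathcal N=\mathcal I/\mathcal I^2\) is locally free of rank two on \(C\). Adjunction gives \(\omega_T|_C\cong\omega_C\otimes\det\mathcal N\otimes M\), so \(\deg\mathcal N=2-\mu\).

The quadratic part of a local equation of \(T\) defines a map \(M^{-1}\to\operatorname{Sym}^2\mathcal N\). By \eqref{eq:cusps}, it vanishes exactly at the \(v_C\) triple points, and it vanishes there to order one. Let \(Q\subset\PP(\mathcal N)\) be the conic that it defines, with these \(v_C\) fibres removed. The tautological quotient class \(H\) has \(H^2=2-\mu\). Hence
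\[
 H\cdot Q=2(2-\mu)+\mu-v_C=4-\mu-v_C.
\]

We claim that, near \(D_C\), the ideal \(\mathcal I\OO_V\) is invertible, and that its divisor is \(D_C\) plus the adjacent contracted components of \(D\). This is clear at normal crossings and pinch points.

For the first equation in \eqref{eq:cusps}, the normalization is \(w^2=z^2+y^{q-2}\), with \(w=x/y\), and the ideal is \((y)\). The zero divisor of \(y\) on the minimal resolution is reduced and contains every exceptional curve.

For the second equation, each branch of the normalization is a coordinate plane or a cyclic quotient singularity. When \(p\) and \(q\) are finite, it is the toric surface with generators \(\xi=y^{q-1}/x,\ y,\ x,\ x^{p-1}/y\). On a plane the claim is immediate. On a singular branch, up to exchanging \(x\) and \(y\), the functions \(\xi\) and \(y/\xi\) are coordinates on \(V\) at the point where \(D_C\) meets the exceptional chain. There \(\mathcal I\OO_V\) is generated by \(y=\xi\cdot(y/\xi)\). This proves the claim.

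The quotient \(\mathcal I\OO_V|_{D_C}\) of \(\mathcal N\) now defines a birational morphism \(D_C\to Q\). Thus \(H\cdot Q=-D_C^2-\epsilon_C\), which proves \eqref{eq:degree}.
\end{proof}

\begin{proposition}
\label{prop:four}
Let \(\dd\) be admissible. If \(T\) is normal, then \(s\le3\). Otherwise \(s=4-v\), where \(v\) is the number of points at which three components of \(\Gamma\) meet.
\end{proposition}

\begin{proof}
In the normal case \(s=-D^2=e_p\). In the other case, consider a special point \(p\) lying on \(r\) components of \(\Gamma\). It has \(r\) preimages in \(\overline T\). Suppose that \(c\) of them are images of contracted chains. The number \(g\) of nodes over \(p\) joining two different curves \(D_C\) is \(r-c\) if \(r\ge2\), and is zero if \(r=1\). The chains over \(p\) have total self-intersection \(-(e_p-r+c)\).

The tree \(\Gamma\) has \(1+\sum_p(r-1)\) components. Expanding \(D^2\) and using (c) gives
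\[
 D^2=-4+\sum_p\bigl(r\,\delta_{e_p,3}-4(r-1)+2c+2g-(e_p-r+c)\bigr).
\]
Each chain contributes at least two to \(e_p\). The possible triples \((r,c,e_p)\) are therefore
\[
 (1,0,1),\ (1,1,2),\ (1,1,3),\ (2,0,2),\ (2,1,3),\ (3,0,3).
\]
The summand is zero for the first five and one for the last.
\end{proof}

\begin{example}
\label{ex:multiples}
If \(G\) is smooth, a datum is admissible in exactly two cases: \(D\) is contracted and \(1\le\deg\Xi\le3\), or \(D\) is glued onto \(\PP^1\) and \(\deg\Xi=4\). For a reduced divisor \(\Xi\), the first case gives one, two or three rational curves through a point, each of multiplicity \(N\). For four general points, the second case gives \(N\) times \(\rI_0^*\).

For \(r\ge1\), take \(G\) of type \(\rI_{2r}\), with components \(D_i\) indexed by \(\Z/2r\). Let \(\tau\) be a reflection of the cycle taking \(D_i\) to \(D_{-i}\). Let \(\Xi\) consist of two general points on each of \(D_0\) and \(D_r\), and contract nothing. Every special point has \(e_p=2\), and every \(D_C^2\) equals \(-4\). The datum is admissible. The curve \(\Gamma\) is a chain of \(r+1\) components of multiplicity \(2N\), and two further components of multiplicity \(N\) meet each end. The fibre is \(N\) times \(\rI_r^*\).
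\end{example}

\section{Embedding a surface in a smooth threefold}
\label{sec:embedding}

We construct the threefold by deforming the fibre in a second direction. Lemma~\ref{lem:subschemes}(ii) removes the obstructions.

\begin{proposition}
\label{prop:embedding}
Let \(T\to\DD\) be either a surface \(Y_I\), with arbitrary symbol, or a surface of type \((\dd,N)\), with \(\dd\) admissible and \(N\ge1\). Let \(F\) be its central fibre. Then the Kuranishi space \(\Def(F)\) is smooth, and \(T\) is the preimage of the line \(t=0\) in a Calabi--Yau germ.
\end{proposition}

\begin{proof}
\emph{Functions on the fibre.} The bundle \(\omega_T\) is trivial, so \(\omega_F\cong\OO_F\). To prove \(H^0(\OO_F)=\C\), it suffices to show that \(H^1(\OO_T)\) has no \(u\)-torsion. For a normal \(T\), the Leray sequence embeds this module in \(H^1(\OO_Y)\), which is torsion-free. For a glued surface, use the exact sequence
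\[
 0\longrightarrow\OO_T\longrightarrow\OO_{\overline T}\oplus\OO_\Gamma
 \longrightarrow\OO_{\overline D}\longrightarrow0.
\]
Since \(H^0(\OO_{\overline D})=\C\) and \(H^1(\OO_\Gamma)=0\), it embeds \(H^1(\OO_T)\) in \(H^1(\OO_{\overline T})\). The latter again embeds in \(H^1(\OO_Y)\).

\emph{Deformations of the fibre.} The surface \(T\) has hypersurface singularities, and \(\TT^1_T\) has a generating section. This is clear for \(Y_I\), and follows from Lemma~\ref{lem:admissible} in the other case. Write locally \(T=\{\varphi=0\}\subset\C^3\). Then \(\TT^1_F\) is the quotient of \(\OO_F^2\) by the vectors \((\partial_i\varphi,\partial_iu)\). Projection to the first entry gives a global exact sequence
\[
 \OO_F\longrightarrow\TT^1_F\longrightarrow\TT^1_T\otimes\OO_F\longrightarrow0,
\]
whose first map sends \(1\) to the Kodaira--Spencer class of \(T\to\DD\).

The kernel of the first map contains \(\theta(u)\) for every local vector field \(\theta\) on \(T\). This kernel is nonzero. Indeed, at a general point of a component of \(F\), either \(T\) is smooth and \(u=z^k\), or \(T=\{xy=0\}\) and \(u=x^k+y^l\). We take \(\theta=\partial_z\) in the first case and \(\theta=x\partial_x\) in the second.

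The image of the first map is thus the structure sheaf of a closed subscheme different from \(F\). The same holds for \(\TT^1_T\otimes\OO_F\). It is generated by one section, and it is generically reduced along \(\Gamma\), where \(F\) is not, and of finite length elsewhere. By Lemma~\ref{lem:subschemes}(ii), both sheaves have vanishing \(H^1\). Therefore
\[
 H^1(\TT^1_F)=0,\qquad
 H^0(\TT^1_F)\twoheadrightarrow H^0(\TT^1_T\otimes\OO_F).
\]
Since \(F\) is a local complete intersection curve, its obstruction space is \(H^1(\TT^1_F)\). Hence \(\Def(F)\) is smooth \cite{Palamodov}, and its tangent space surjects onto \(H^0(\TT^1_F)\).

\emph{The threefold.} Identify \(\Def(F)\) with a neighbourhood of zero in its tangent space. The family \(T\) is induced by an arc \(\kappa:\DD\to\Def(F)\). Choose a tangent vector \(\zeta\) whose image generates \(\TT^1_T\otimes\OO_F\). Let \(X\to S\) be the family induced by
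\[
 (u,t)\longmapsto\kappa(u)+t\zeta.
\]
At a singular point of \(T\), the space \(X\) has an equation \(\varphi+ta=0\) with \(a\) a unit. It is therefore smooth there, and it is also smooth at the smooth points of \(T\).

A proper flat family of curves is locally projective. All nearby fibres have \(h^0(\OO)=h^1(\OO)=1\), so \(\pi_*\omega_{X/S}\) commutes with base change. A generator of \(\omega_F\) thus extends to a generator of \(\omega_{X/S}\).
\end{proof}

\section{Periods and the Coxeter bound}
\label{sec:periods}

We treat fibrations and birational contractions together. In the \emph{fibration case}, \(X\to S\) is a Calabi--Yau germ, and \(T=\{t=0\}\) is a surface \(Y_I\) with symbol \((\KK,I)\). In the \emph{birational case}, \(\rho:X\to Z\) is as in Theorem~\ref{thm:flops}, and \(t\) is a function on \(Z\) whose zero set is Du Val. Then \(T=\{t=0\}\subset X\) is a partial resolution \cite[Theorem~1.14]{Reid}, with a symbol \((\Delta,I)\). In neither case do we assume that \(t\) is general.

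\begin{proposition}
\label{prop:coxeter}
The general line has Kodaira type \(\KK\), or the general hyperplane section has type \(\Delta\), if and only if \(h(I)\le m\). In that case it has the same symbol as \(T\).
\end{proposition}

\subsection{The classifying arc}

Let \(\WW\) be a one-parameter deformation of a Du Val singularity of type \(\Delta\), with parameter \(t\). It is induced by an arc \(\varepsilon=(\varepsilon_i(t))\) in the base of the weighted homogeneous miniversal family. Normalize the weights so that the equation has degree equal to the Coxeter number. The weights of \((x,y,z)\) in types \(A_n,D_n,E_6,E_7,E_8\) are
\[
 (\tfrac{n+1}2,\tfrac{n+1}2,1),\quad(n-1,n-2,2),\quad(6,4,3),\quad(9,6,4),\quad(15,10,6).
\]
In each case the smallest weight is that of \(z\), and it equals \(m(\Delta)\). Let \(d_i\) be the weight of \(\varepsilon_i\). We use the following miniversal families; for types \(A\) and \(D\) see \cite[Section~3]{KM}:
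\[
\begin{array}{lll}
A_n:&xy=B(z),&B=z^{n+1}+\varepsilon_2z^{n-1}+\dots+\varepsilon_{n+1},\\[2pt]
D_n:&x^2+y^2z+2\gamma y=(B(z)-\gamma^2)/z,&B=z^n+\delta_2z^{n-1}+\dots+\delta_{2n-2}z+\gamma^2,\\[2pt]
E_n:&x^2+y^3+a(z)y+b(z)=0.
\end{array}
\]
In type \(D_n\) the parameters are the \(\delta_{2i}\) and \(\gamma\). In type \(E_n\) they are the coefficients of a basis of the Milnor algebra consisting of monomials \(z^j\) and \(yz^j\).

\begin{lemma}
\label{lem:sections}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\ord\varepsilon_i\ge d_i/m\) for all \(i\).
\item For every function \(\psi\) on \(\WW\) vanishing at the origin, the section \(t=\lambda\psi\) has type \(\Delta\) for all small \(\lambda\).
\item The section \(t=\lambda z\) has type \(\Delta\) for all small \(\lambda\).
\end{enumerate}
\end{lemma}

\begin{proof}
Give \(t\) weight \(m\). Condition (a) says that no term of the equation of \(\WW\) has weight below the Coxeter number. Every \(\psi\) as in (b) has weight at least \(m\). After eliminating \(t\), the initial part of the equation of the section is a small perturbation of the Du Val equation, with the same weights. This proves that (a) implies (b). Clearly (b) implies (c).

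Regard \(B,a,b\) as functions of \((z,t)\). Condition (a) says that \(\mult B=n+1\) in type \(A_n\), that \(\mult B=n\) in type \(D_n\), and that
\[
 (\mult a,\mult b)\ge(3,4),\ (3,5),\ (4,5)
\]
in types \(E_6,E_7,E_8\), respectively. These multiplicities are the orders of the restrictions to a general line \(t=\lambda z\).

Assume (c). In types \(A\) and \(E\), the required orders are read directly from the type of the section. In type \(D_n\), the quadratic part of the section has rank one, which forces \(\ord\gamma\ge2\). Taking \(y+\gamma/z\) as a coordinate transforms the equation into \(x^2+y^2z=B/z\). This has type \(D_n\) only if \(B\) has order \(n\).
\end{proof}

In the birational case put \(\WW=Z\). In the fibration case, suppose for now that \(\KK\) is one of \(\rI_k^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*\). We construct \(\WW\) from the Jacobian.

Write \(\Omega=dt\wedge du\wedge\eta\). On each smooth fibre, the form \(\eta\) determines a Weierstrass equation
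\begin{equation}
\label{eq:weierstrass}
 y^2=x^3+f(u,t)x+g(u,t),\qquad\eta=dx/y.
\end{equation}
For small \(t\ne0\), let \(X_t\) be the level surface of \(t\), over a fixed small \(u\)-disc. It is smooth, and its residue form \(\sigma_t\) has no zeros. It is therefore relatively minimal and has no multiple fibres. An elliptic surface over a disc without multiple fibres has a section. Hence \(f\) and \(g\) extend holomorphically over this disc, and \(X_t\) is the minimal resolution of \eqref{eq:weierstrass}, with \(\sigma_t=du\wedge dx/y\).

Cauchy's formula in \(u\) shows that \(f\) and \(g\) are holomorphic on \(S\). By the same reasoning, they restrict to a minimal Weierstrass equation on every line whose preimage is Du Val. Let \(\WW\) be the threefold \eqref{eq:weierstrass} near the singular point of its central fibre. It is a deformation of the Du Val singularity of type \(\Delta=D_{k+4},E_6,E_7,E_8\), respectively, and \(m(\Delta)=m(\KK)\).

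\begin{lemma}
\label{lem:general}
The general line has type \(\KK\), or the general hyperplane section has type \(\Delta\), if and only if the conditions of Lemma~\ref{lem:sections} hold.
\end{lemma}

\begin{proof}
Condition (b) gives one implication in both cases. For the converse in the birational case, the Milnor number of a section near \(t=0\) lies between that of a general section and that of \(t=0\). A deformation of a Du Val singularity with constant Milnor number has constant type. This gives (c).

Suppose that the general line has type \(\KK\). For \(\rI_0^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*\), Kodaira's table gives
\[
 (\mult f,\mult g)\ge(2,3),\ (3,4),\ (3,5),\ (4,5),
\]
respectively. Give both \(u\) and \(t\) weight \(m\). The weight argument in the proof of Lemma~\ref{lem:sections} then applies to \eqref{eq:weierstrass} and proves (b).

For \(\rI_k^*\) with \(k\ge1\), we have \(\mult f=2\), \(\mult g=3\) and \(\mult(4f^3+27g^2)>6\). The cubic part of \(P=x^3+fx+g\) is therefore \((x-\ell)^2(x+2\ell)\), for a nonzero linear form \(\ell(u,t)\). Blow up the origin of \(\C^3\), with exceptional plane \(\{e=0\}\). Near a general point of the line \(x=\ell\) in this plane, the strict transform of \(\{P=0\}\) has an equation \(w^2=e^j\), with \(1\le j\le\infty\).

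A plane through the origin that crosses this line transversally at such a point cuts \(\{P=0\}\) in a curve of type \(D_{j+4}\). This applies to the planes \(t=\lambda u\) with \(\lambda\) general, so \(j=k\). It also applies to a general plane. Since \(\WW\) is the suspension of \(P\), we may choose the coordinate \(z\) of Lemma~\ref{lem:sections} to be a function of \((x,u,t)\). Semicontinuity of the Milnor number now gives (c).
\end{proof}

\subsection{Two computations of the periods}

In both cases the level surfaces \(X_t\) are smooth for small \(t\ne0\), and they carry residue forms \(\sigma_t\). In the birational case we take a Milnor representative of \(Z\). Put
\[
 \Pi(t)=\max\Bigl\{\,\Bigl|\int_\alpha\sigma_t\Bigr|:\ \alpha\in H_2(X_t,\Z),\ \alpha^2=-2\Bigr\}.
\]
We write \(A\asymp B\) if each of \(A,B\) is bounded by a constant multiple of the other as \(t\to0\).

\begin{lemma}
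\label{lem:periods}
\begin{enumerate}
\item \(\Pi(t)\asymp\max_i|\varepsilon_i(t)|^{1/d_i}\).
\item If \(I\ne\varnothing\), then \(\Pi(t)\asymp|t|^{1/h(I)}\). If \(I=\varnothing\), then \(\Pi(t)=O(|t|)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After base change to the Cartan space \(\mathfrak h\), the miniversal family has a \(\C^*\)-equivariant simultaneous resolution. The periods of the homogeneous residue form on the roots are the root functions on \(\mathfrak h\), up to a common nonzero constant, and the \(\varepsilon_i\) are basic invariants of the Weyl group \cite{Brieskorn,Looijenga}. The largest of these periods is therefore comparable to \(\max_i|\varepsilon_i|^{1/d_i}\).

Any other generator of the relative dualizing sheaf is a unit times the homogeneous form. Represent the roots by a bounded family of cycles over the unit sphere of \(\mathfrak h\), and rescale by the \(\C^*\)-action. The cycles shrink to the central exceptional curve, where the unit is a nonzero constant. Thus the unit changes the periods by that constant and by an error of smaller order.

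In the birational case \(X_t\) is the minimal resolution of the fibre of \(\WW\), so (i) follows. In the fibration case, simultaneous resolution of the Weierstrass surfaces identifies \(H_2(X_t,\Z)\) with \(H_2(Y,\Z)\). This lattice is the direct sum of the root lattice of \(\Delta\) and the span of the fibre class. The fibre class lies in the radical and has period zero. Hence (i) follows in this case too.

(ii) The singular points of \(T\) correspond to the components \(I_j\) of \(I\). Since \(X\) is smooth, there are coordinates at such a point in which \(t\) is the Du Val polynomial of type \(I_j\). The local classifying arc has only one nonzero entry, the constant term \(-t\), and its weight is \(h(I_j)\). By the argument for (i), the largest period of a vanishing cycle at this point is comparable to \(|t|^{1/h(I_j)}\). Vanishing cycles have square \(-2\), so this gives the lower bound.

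The links of these points are rational homology spheres. By Mayer--Vietoris, \(H_2(X_t,\Q)\) is spanned by vanishing cycles and by cycles outside the Milnor balls. A cycle of the second kind can be transported over the whole \(t\)-disc, and its period is holomorphic in \(t\). At \(t=0\) it lies in the smooth locus of \(T\), and so in the minimal resolution of \(T\). The second homology of that resolution is spanned by compact curves, on which a holomorphic two-form vanishes. The period is therefore \(O(|t|)\).

There are finitely many classes of square \(-2\), modulo the fibre class in the fibration case. On a slit disc each is a fixed rational combination of cycles of the two kinds. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coxeter}]
In the birational case and for the starred types, Lemma~\ref{lem:periods}(i) identifies condition (a) of Lemma~\ref{lem:sections} with the estimate \(\Pi(t)=O(|t|^{1/m})\). By Lemma~\ref{lem:periods}(ii), this estimate holds exactly when \(h(I)\le m\). Lemma~\ref{lem:general} gives the first assertion.

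Suppose that \(\KK\) is \(\rI_n\), II, III or IV. Then \(F\) is reduced, so \(d\pi\) has rank two outside a finite subset of \(F\). At a smooth point of \(T\) we have \(dt\ne0\). At a singular point of \(T\) we have \(du\ne0\), because \(u\) vanishes only to order one along the contracted curves. Hence a general line has a smooth preimage, and its Kodaira fibre is \(F\) itself. This fibre has type \(\KK\) exactly when \(I=\varnothing\), that is, when \(h(I)\le1\).

It remains to compare the contracted subsets when the types agree. Join \(T\) to a general section by a pencil \(T_\lambda\). After a finite base change, this family has a simultaneous minimal resolution \(Y_\lambda\), which identifies the lattices \(H_2(Y_\lambda,\Z)\). The curves of \(Y_\lambda\) over \(F\) form a base of the finite or affine root system, since the types agree. They specialize to effective cycles on \(Y_0\). The positive roots for \(Y_\lambda\) are thus positive for \(Y_0\), and the two bases coincide. The contracted subset consists of the simple roots on which a relatively ample line bundle of \(X\) has degree zero. It is therefore independent of \(\lambda\).
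\end{proof}

\section{Proofs of the classification theorems}
\label{sec:proofs}

\subsection{Genus one fibrations}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
\emph{Calabi--Yau germs.} Let \(T\) be the preimage of a general line. In case (i) of Proposition~\ref{prop:line}, the symbol of \(T\) is admissible by Proposition~\ref{prop:coxeter}.

In the other case \(T\) has type \((\dd,N)\) with \(N\ge2\). The fibre is non-reduced, so Lemma~\ref{lem:subschemes} gives \(H^1(\OO_\Gamma)=0\). Since \(T\) is a fibre of a function on the smooth threefold \(X\), it has hypersurface singularities, and the class of this deformation generates \(\TT^1_T\). Lemma~\ref{lem:admissible} shows that \(\dd\) is admissible. Thus the fibre of a Calabi--Yau germ is of kind (ii) or (iii).

\emph{Reduction to Calabi--Yau germs.} Let \(\pi\) be as in the theorem, and pass to the germ along \(F\). A smooth surface transverse to \(F_\red\) at a general point is finite over \(S\). Hence the local fundamental group of \(S\) is finite. By Mumford's theorem \cite{Mumford}, there is a finite cover \(S_1\to S\), \'etale outside the origin, with \(S_1\) smooth. Since \(F\) has codimension two, purity shows that the normalized pullback \(X_1\) is \'etale over \(X\). The morphism \(X_1\to S_1\) is equidimensional, and hence flat.

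The canonical class of \(X_1\) is nef over \(S_1\) and trivial on the general fibre. It therefore has degree zero on every curve in a fibre, and it is represented by a vertical divisor. By Zariski's lemma, this divisor is the pullback of a \(\Q\)-divisor on \(S_1\). Thus \(K_{X_1}\) is torsion. Take its \'etale index-one cover, form the Stein factorization, and repeat the first step. We obtain a Calabi--Yau germ \(X'\to S'\), with fibre \(F'\), and a connected finite \'etale cover \(X'\to X\).

If this cover is trivial, we are in the previous case. Otherwise \(\chi(\OO_{F'_\red})\) is divisible by its degree, and so is different from one. Lemma~\ref{lem:subschemes} then forces \(F'\) to be reduced, so it is of kind (ii).

Every contracted Kodaira fibre with \(\KK\ne\rI_n\) is simply connected. It cannot be a nontrivial finite cover of another curve, because the fundamental group of a curve is torsion-free. Hence \(F'\) has type \(\rI_n\), and its \'etale quotient \(F_\red\) is also a smooth elliptic curve or a cycle. The pullback of \(F\) to \(X'\) is the flat preimage of a finite subscheme of \(S'\). All its components have the same multiplicity. This is case (i).

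\emph{Existence.} The product of an elliptic surface with a disc realizes \(N\rI_n\). Proposition~\ref{prop:embedding} realizes every curve in (ii) and (iii).

\emph{Uniqueness of the symbol.} Suppose that two surfaces \(T_1,T_2\) with admissible symbols have the same fibre \(F\). Let \(\kappa_1,\kappa_2\) be their arcs in the smooth space \(\Def(F)\). A general tangent vector \(\zeta\) satisfies the condition in the proof of Proposition~\ref{prop:embedding} for both surfaces. Consider the family over a three-dimensional base induced by
\[
 (u_1,u_2,t)\longmapsto\kappa_1(u_1)+\kappa_2(u_2)+t\zeta.
\]
One plane containing the \(u_i\)-axis has a smooth preimage, so a general such plane does too. By Proposition~\ref{prop:coxeter}, a general line in that plane has the symbol of \(T_i\). A general line in the whole base therefore has both symbols, and they are equal.

\emph{Proportionality.} The last assertion is clear in cases (i) and (ii). Let \(F\) be the fibre of a surface of type \((\dd,N)\), with \(\dd\) admissible and \(N\ge2\). Then \(F\) is \(N\) times the fibre \(F_1\) of a surface of type \((\dd,1)\). By Proposition~\ref{prop:embedding}, the curve \(F_1\) is the fibre of a Calabi--Yau germ. It is therefore of kind (ii) or (iii), and the sum of its multiplicities is smaller than that of \(F\). Induction on this sum completes the proof.
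\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Put \(b=\dim S\), and pass to the germ along a fibre. As above, \(K_X\) is the pullback of a \(\Q\)-divisor on \(S\). The rational section supplies a component of multiplicity one over each prime divisor of \(S\). The \(\Q\)-divisor is therefore integral, and \(K_X\) is trivial.

The rational section is also defined at a general point of the exceptional divisor of the blow-up of \(0\in S\). It thus induces a section over a general line \(L\). Hence \(N=1\) in Proposition~\ref{prop:line}, and the preimage of \(L\) is a surface \(Y_I\).

This surface has finitely many singular points, each of embedding dimension three. At these points the differentials of the \(b-1\) equations of \(L\) span a space of dimension \(b-2\). A general plane containing \(L\) therefore has a smooth preimage. Since \(L\) is general, Proposition~\ref{prop:coxeter} applied to this threefold gives \(h(I)\le m(\KK)\).
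\end{proof}

\subsection{Crepant resolutions}

\begin{proof}[Proof of Theorem~\ref{thm:flops}]
Necessity is Proposition~\ref{prop:coxeter}, applied to a general hyperplane section.

Conversely, suppose that \(h(I)\le m(\Delta)\), and let \(T\) be the partial resolution that contracts \(I\). Its miniversal deformation has smooth base \(\mathfrak h/W_I\), where \(W_I\) is the Weyl group of \(I\). This family blows down to a deformation of the Du Val singularity \cite{Pinkham,KM}. Since \(H^2(T,\Theta_T)=0\), the tangent space of the base surjects onto \(H^0(\TT^1_T)\).

Choose an arc whose tangent vector generates \(\TT^1_T\) and which is not contained in the discriminant. The induced deformation \(X\) of \(T\) has smooth total space. The blown-down threefold \(Z\) has smooth fibres for \(t\ne0\), so \(X\to Z\) is a small resolution of a Gorenstein germ. Its symbol is \((\Delta,I)\) by Proposition~\ref{prop:coxeter}.
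\end{proof}

\begin{corollary}
\label{cor:two}
Smooth threefold flops with two exceptional curves have exactly \(39\) symbols. The numbers in types \(A,D,E_6,E_7,E_8\) are \(1,4,4,10,20\).
\end{corollary}

\begin{proof}
In type \(A\) the set \(I\) is empty, so \(\Delta=A_2\). In type \(D_n\) it consists of \(n-2\) pairwise nonadjacent vertices. Up to symmetry, this gives \(1,2,1\) symbols for \(n=4,5,6\), and none for \(n\ge7\).

In type \(E\), the allowed components of \(I\) are \(A_1,A_2\) for \(E_6\); \(A_1,A_2,A_3\) for \(E_7\); and \(A_1,\dots,A_5,D_4\) for \(E_8\). If the branch vertex is retained, the second retained vertex is arbitrary. This gives \(3,6,7\) symbols, respectively. If it is contracted, we sort the symbols according to whether two, one or none of its neighbours are retained. The counts are \((1,0,0)\) for \(E_6\), \((2,2,0)\) for \(E_7\), and \((3,9,1)\) for \(E_8\).
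\end{proof}

\end{document}
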